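# Note on the bases in which an integer has small digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large integer $N$ can be written with the digits $0$ and $1$, or with any bounded set of digits, in at most $(\log N)^{o(1)}$ bases. The bound obtained is best possible apart from a factor $O(\log\log\log\log N)$ in the exponent.

**2020 Mathematics Subject Classification:** 11A63 (11D61, 11J86)

## 1. Introduction

An integer is not expected to have small digits in several unrelated bases. Stewart [11] proved a result of this kind for digit sums in two bases. Burrell and Yu [3] showed that integers with only the digits $0,1$ in both of the bases $4$ and $5$ are very sparse. It is conjectured that $82000$ is the largest integer with only these digits in the bases $3,4$ and $5$. In all of this the bases are fixed and the integer varies.

Fix instead the integer $N$, and ask in *how many* bases it has bounded digits. The length of the expansion determines the base up to $O(1)$ choices, so there are $O(\log N)$ such bases. For expansions in which *every* digit is $1$ (the equation of Goormaghtigh), Loxton [10] obtained $O_\epsilon((\log N)^{1/2+\epsilon})$. That case is special, since a geometric series can be summed. I know of no earlier saving of a power of $\log N$ for general digits.

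The problem concerns integer points near curves $x^y\varphi(1/x)=N$. Polylogarithmic counting theorems such as [1] are not enough for this, since the trivial bound is already logarithmic. A smaller bound is obtained here by applying the determinant method of [2, 9] to *tuples* of points.

**Definition 1.1.** For integers $N>D\ge1$, let $B(N,D)$ be the number of integers $b\ge2$ such that $N=f(b)$ for some $f\in\mathbb Z[x]$ with all coefficients of absolute value $\le D$. Thus negative digits are allowed. Write $\log_k$ for the $k$-fold iterated logarithm.

**Theorem 1.2.** *(a). If $N$ is sufficiently large and $D\le\exp\sqrt{\log_2N}$, then*
$$B(N,D)\le\exp\Big(100\,\frac{\log_2N\,\log_4N}{\log_3N}\Big).$$

*(b). For each $\epsilon>0$ there is $\delta>0$ such that $B(N,D)\le(\log N)^\epsilon$ whenever $N$ is sufficiently large and $D\le(\log N)^\delta$.*

The integer $N=2^n$ has only the digits $0,1$ in base $2^d$ for every $d\mid n$. By the maximal order of the divisor function ([6, Theorem 317]), there are therefore infinitely many $N$ with
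$$B(N,1)\ge\exp\Big((\log2-o(1))\frac{\log_2N}{\log_3N}\Big).$$
So (a) gives the maximal order of $\log B(N,D)$ up to the factor $\log_4N$, which I have not been able to remove. Since $B(N,D)\ge D$, part (b) shows that $B(N,D)=(\log N)^{o(1)}$ precisely when $D=(\log N)^{o(1)}$.

The argument uses only the leading digits, and so applies also to some polynomials with large coefficients.

**Theorem 1.3.** *For sufficiently large $N$, the bound of 1.2(a) holds for the number of integers $b\ge2$ at which some cyclotomic polynomial or Gaussian binomial coefficient takes the value $N$.*

Both theorems follow from the next one.

**Theorem 1.4.** *There is an absolute constant $R_0$ for which the following holds. Let $R\ge R_0$ be an integer, $K=R^{5R}$, $L\ge e^K$, $Q=L^{1/R}$ and $0<\lambda\le L$. Let $0<\rho\le1$, and let $\theta$ be holomorphic on the closed disc $|t|\le\rho$ and real for real $t$, with $\theta(0)=0$ and $|\theta|\le1/2$. Then at most $Q^6$ pairs of positive integers $(b,m)$ satisfy*
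$$|m\log b+\theta(1/b)-\lambda|\le b^{-K},\qquad b\ge(Q/\rho)^2.\tag{1}$$

Multiplying solutions together to obtain many points near an exponential curve is the idea of Schneider's method (see [12]). Loxton [10] likewise used many solutions at once, through simultaneous linear forms in logarithms, to count perfect powers in short intervals. Here the term $\theta(1/b)$ destroys the group structure, since each factor brings its own variables. The zero estimates of that theory are therefore replaced by Proposition 3.2.

## 2. The Main Lemma

In Sections 2 and 3 the notation is that of 1.4. Implied constants are absolute, and $R_0$ is taken large enough for each inequality asserted. Put $\ell=\log L$. Since $\log Q=\ell/R$ and $\ell\ge R^{5R}$,
$$R^{O(R^2)}\ell^{O(1)}\le Q^{1/2}.\tag{2}$$

A solution of (1) has $\log b\le\lambda+1$ and $m\le L$. Moreover $m$ determines $b$. Indeed $|\theta'(t)|\le1/\rho$ for $|t|\le\rho/2$, so $m\log x+\theta(1/x)$ has derivative $\ge1/(2x)$ for $x\ge2/\rho$. It thus increases by more than $2b^{-K}$ on $[b,b+1]$.

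Fix $X$ with $2\log(Q/\rho)\le X\le L+1$; in particular $X\ge\ell/R$. Let $S$ be the set of points $(u,b)=(1/m,b)$, where $(b,m)$ satisfies (1) and
$$X\le\log b\le X+X/Q.$$
The $u$-coordinates of distinct points of $S$ differ by at least $L^{-2}$. For $(u,b)\in S$ put $y=be^{u\theta(1/b)}$, so that $b/2\le y\le2b$. By Schwarz's lemma $|\theta(t)|\le|t|/(2\rho)$, and it follows that
$$\frac1{\rho b}\le\frac{e^{-X/2}}Q,\qquad|\lambda u-X|\le\frac{2X}Q,\qquad|\log y-\lambda u|\le e^{-KX}.\tag{3}$$

**Lemma 2.1.** *Let $2\le r\le R+1$ be an integer, and put*
$$\kappa=64rR,\qquad h=(4\kappa)^{2r},\qquad A=\lceil hRX/\ell\rceil.$$
*There is a nonzero polynomial $P(z,u_1,\dots,u_{r-1},b_1,\dots,b_r)$, of degree $<A$ in $z$ and $<h$ in each other variable, that vanishes whenever $(u_1,b_1),\dots,(u_r,b_r)\in S$ and $z=u_1+\dots+u_r$.*

**Proof.** Put $J=\kappa h$ and $U=4rRhX$. Then
$$J\le(512R^2)^{2R+3}\le K,\qquad JX=16U,\qquad h\le A,\qquad 2rA\ell\le U.$$
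Form the matrix whose rows are indexed by $S^r$ and whose columns are the values of the $M=Ah^{2r-1}$ monomials
$$z^j\,u_1^{\alpha_1}\cdots u_{r-1}^{\alpha_{r-1}}\,b_1^{\beta_1}\cdots b_r^{\beta_r},\qquad0\le j<A,\quad0\le\alpha_i,\beta_i<h.\tag{4}$$
It suffices to show that every $M\times M$ minor $\Delta$ vanishes. Each row has the common denominator $(m_1\cdots m_r)^{2A}\le e^U$, so $\Delta=0$ or $|\Delta|\ge e^{-UM}$. The matrix will be approximated by one of rank $\le M/2$.

First express $b$ in terms of $y$. For $0\le u\le1$ and $|t|\le\rho/2$, Rouché's theorem shows that $x=te^{u\theta(x)}$ has a unique solution $x(t)$ in $|x|<\rho$, and this is holomorphic in $t$. Put $\psi(t)=t/x(t)=e^{-u\theta(x(t))}$, so that $|\psi|\le2$. Since $\theta(0)=0$, iterating the equation shows that $\psi$ is a formal power series in $t$ and $ut$. Hence the coefficient $a_{\beta k}(u)$ of $t^k$ in $\psi^\beta$ is a polynomial in $u$ of degree $\le k$. By Cauchy's inequality, $|a_{\beta k}(u)|\le2^\beta(2/\rho)^k$.

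For $(u,b)\in S$ one has $x(1/y)=1/b$. So, using (3),
$$b^\beta=\sum_{k\ge0}a_{\beta k}(u)\,y^{\beta-k},\qquad|a_{\beta k}(u)\,y^{\beta-k}|\le e^{2\beta X-kX/2}.$$
Substitute these series in (4), with indices $k_1,\dots,k_r$. The sum of the absolute values of the resulting terms is at most $r^Ae^{2rhX}\le e^U$. Discard the terms with some $k_i\ge J$. They contribute at most $re^{U-JX/2}=re^{-7U}$.

In each remaining term put $\gamma=\beta_r-k_r$, so that $|\gamma|<J$, and write
$$\prod_{i\le r}y_i^{\beta_i-k_i}=(y_1\cdots y_r)^\gamma\prod_{i<r}y_i^{\beta_i-k_i-\gamma}.$$
Put $w=\gamma(\lambda z-rX)$. By (3),
$$(y_1\cdots y_r)^\gamma=e^{\gamma rX}e^w\big(1+O(rJe^{-KX})\big),\qquad|w|\le2rJX/Q.$$
Let $E(w)=\sum_{i<2\kappa A}w^i/i!$. Since $\kappa A\ge JX/\log Q$, it follows from (2) that
$$|E(w)e^{-w}-1|\le e^{2|w|}\Big(\frac{e|w|}{2\kappa A}\Big)^{2\kappa A}\le e^{2|w|}Q^{-\kappa A}\le e^{-3JX/4}.$$
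Replace $(y_1\cdots y_r)^\gamma$ by $e^{\gamma rX}E(w)$, which is a polynomial in $z$. The relative change in each term is at most $e^{-JX/2}$. Altogether, each entry of the matrix has been changed by at most $(r+1)e^{-7U}\le e^{-6U}$.

Now put $u_r=z-u_1-\dots-u_{r-1}$ in $a_{\beta_rk_r}(u_r)$. Each column of the new matrix becomes a linear combination, with coefficients independent of the row, of the functions
$$z^j\prod_{i<r}u_i^{\alpha_i}y_i^{\gamma_i},\qquad0\le j<4\kappa A,\quad0\le\alpha_i<4J,\quad|\gamma_i|<2J.$$
Their number is at most $(4\kappa)^{2r-1}Ah^{2r-2}\le M/2$.

Write each column of $\Delta$ as the new column plus an error, and expand by multilinearity. The terms with more than $M/2$ new columns vanish. Since $4M<e^U$,
$$|\Delta|\le2^MM!\,(2e^U)^{M/2}e^{-3UM}\le\big(4Me^{-5U/2}\big)^M<e^{-UM}.$$
Therefore $\Delta=0$. ∎

## 3. Exponential curves

The first proposition shows that few points of $S$ lie on an algebraic curve of small degree.

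**Proposition 3.1.** *Let $n\ge R$ be an integer with $n^5\le X$ and $4n^2\ell\le KX$. A nonzero polynomial of degree $<n$ in each of $u,b$ vanishes at fewer than $3n^7\ell$ points of $S$.*

**Proof.** Put $\nu=n^2$. Given at least $3n^7\ell$ points of $S$, order them by $b$. Either some $\nu$ consecutive values of $\log b$ lie in an interval of length $1$, or $\log b$ increases by at least $1$ in every $\nu$ steps. So one can select $\nu$ points $(u_i,b_i)$, with $b_1\le\dots\le b_\nu$, for which one of the following holds:

(i) $\log(b_{i+1}/b_i)\ge2n^3\ell$ for all $i<\nu$;

(ii) $\log(b_\nu/b_1)\le1$.

It suffices to show that $\det(u_i^\alpha b_i^\beta)\ne0$, the columns being indexed by $0\le\alpha,\beta<n$.

In case (i), take the Laplace expansion along the $n$ blocks of columns with fixed $\beta$. It has at most $n^\nu$ terms. Up to sign, each is a monomial $\prod b_i^{\beta(i)}$ times a product of $n$ Vandermonde determinants in the $u_i$, and this product has absolute value between $L^{-n^3}$ and $1$. The monomial with $\beta(i)$ nondecreasing exceeds each other one by a factor at least $L^{2n^3}$. Its term therefore exceeds the sum of the rest in absolute value.

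In case (ii), put $w_i=\log(b_i/b_1)\in[0,1]$ and $v_i=\lambda u_i-\log b_1$. The determinant is a nonzero multiple of $\Delta=\det(v_i^\alpha e^{\beta w_i})$. By (1), $|v_i-g(w_i)|\le2e^{-KX}$, where
$$g(w)=\frac{\lambda(w+\log b_1)}{\lambda-\theta(e^{-w}/b_1)}-\log b_1.$$
By (3), and since $\lambda\ge\log b_1-1$, the function $g$ is holomorphic on $|w|\le2$ and satisfies $|g(w)-w|\le e^{-X/2}$ there. In particular $|g'|\le2$ on $[0,1]$. For $i\ne j$ one has $|v_i-v_j|\ge\lambda L^{-2}$, and hence $|w_i-w_j|\ge L^{-2}$.

Let $V$ denote the Vandermonde determinant, and put $\Delta_0=\det(w_i^\alpha e^{\beta w_i})$. For $0\le x_1<\dots<x_\nu$, the Cauchy–Binet formula gives
$$\det(e^{x_jw_i})=\sum_{0\le k_1<\dots<k_\nu}\frac{\det(w_i^{k_l})\det(x_j^{k_l})}{k_1!\cdots k_\nu!}\ge\frac{V(w)V(x)}{0!\,1!\cdots(\nu-1)!},$$
because generalized Vandermonde determinants at increasing nonnegative nodes are nonnegative. Divide by $V(x)$, and let the $x_j$ tend in groups of $n$ to $0,1,\dots,n-1$. This gives
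$$|\Delta_0|/V(w)\ge\nu^{-\nu^2}.$$

The quotients $\Delta/V(w)$ and $\Delta_0/V(w)$ are the determinants obtained on replacing each $i$th row by the divided difference at $w_1,\dots,w_i$. For a function $F$ holomorphic on $|w|\le2$, these divided differences are at most $2\max|F|$, by Cauchy's formula. Thus the entries for $\Delta_0$ are at most $e^{O(n)}$, and they change by at most $e^{O(n)-X/2}$ when $w^\alpha$ is replaced by $g(w)^\alpha$. Replacing $g(w_i)$ by $v_i$ changes them by a further amount at most
$$\nu L^{2\nu}e^{O(n)-KX}\le e^{O(n)-X/2}.$$
Hence $|\Delta-\Delta_0|/V(w)\le e^{O(n^3)-X/2}<\nu^{-\nu^2}$, and $\Delta\ne0$. ∎

The degree $A$ in 2.1 may far exceed $\#S$, so the zeros of $P$ cannot be counted one factor at a time. The next proposition deals with this. It is essential that its bound is linear in $A$.

**Proposition 3.2.** *Let $s,h,A$ be positive integers and $T\subset\mathbb C^2$ a finite set. Suppose that every nonzero polynomial of degree $<h^{2s}$ in each variable has at most $\sigma$ zeros in $T$, where $\sigma<\#T$.*

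*Let $P(z,u_1,\dots,u_s,b_1,\dots,b_{s+1})$ be a nonzero polynomial, of degree $<A$ in $z$ and $<h$ in each other variable. Suppose that $P$ vanishes whenever $(u_1,b_1),\dots,(u_{s+1},b_{s+1})\in T$ and $z=u_1+\dots+u_{s+1}$. Then there is a set $W\subset\mathbb C$ with*
$$\#W\le(2s+1)A(2sh)^{2s}$$
*such that $u_1+\dots+u_s\in W$ for all but at most $s\sigma(\#T)^{s-1}$ elements of $T^s$.*

**Proof.** Write $\xi=(u_1,b_1,\dots,u_s,b_s)$ and $P=P(z,\xi,b)$. Put
$$Z=\{(w,\xi)\in\mathbb C\times\mathbb C^{2s}:P(w+u,\xi,b)=0\text{ for all }(u,b)\in T\}.$$
Then $(u_1+\dots+u_s,\xi)\in Z$ for every $\xi\in T^s$.

The forms of bidegree $(A,2sh)$ embed $\mathbb P^1\times\mathbb P^{2s}$ as a variety of degree $(2s+1)A(2sh)^{2s}$, and $Z$ is an open subset of a linear section of it. By Bézout's inequality ([5, Example 12.3.1]), the number of irreducible components of a linear section is at most this degree. Let $W$ be the set of values of $w$ on those components of $Z$ where $w$ is constant.

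Regard $P$ as a polynomial in $z,b$, and fix a nonzero coefficient $p(\xi)$. By induction on $s$, the polynomial $p$ has at most $s\sigma(\#T)^{s-1}$ zeros in $T^s$. It therefore suffices to show that $p$ vanishes on each component of $Z$ where $w$ is not constant.

Suppose not. Then $Z\cap\{p\ne0\}$ dominates the $w$-line, and so has a point $(w,\xi(w))$ over the algebraic closure of $\mathbb C(w)$. By Puiseux's theorem, the coordinates of $\xi(w)$ may be taken to be convergent series in descending fractional powers of $w$, holomorphic in a half-plane $\operatorname{Re}w>w_0$.

Consider the $\mathbb C$-span of the monomials in $\xi(w)$ of degree $<h$ in each coordinate. It has a basis $f_1,\dots,f_d$, where $d\le h^{2s}$, with $f_i(w)\sim w^{e_i}$ and the $e_i$ distinct. Write
$$P(z,\xi(w),b)=\sum_{i\le d}\ \sum_{\beta<h}c_{i\beta}(z)f_i(w)b^\beta.$$
The polynomials $c_{i\beta}$ are not all zero, as $p(\xi(w))\not\equiv0$. By the definition of $Z$, for all large real $z$,
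$$\sum_{i,\beta}c_{i\beta}(z)f_i(z-u)b^\beta=0\qquad\text{for all }(u,b)\in T.\tag{5}$$

As $z\to+\infty$, the functions $z^{-e_i}f_i(z(1+t))$ tend to $(1+t)^{e_i}$, uniformly on $|t|\le1/2$. The matrix of the coefficients $\binom{e_i}{j}$, $0\le j<d$, is invertible because the $e_i$ are distinct. So, for large $z$, the span of these functions has a basis
$$G_j(t)=t^j+O(|t|^d),\qquad0\le j<d,$$
where the implied constant may depend on the $f_i$ but not on $z$. Then $(-z)^jG_j(-u/z)\to u^j$ for each fixed $u$.

Thus, after an invertible linear change depending on $z$, the functions $f_i(z-u)b^\beta$ on $T$ tend to the functions $u^jb^\beta$ with $j<d$, $\beta<h$. The latter are linearly independent on $T$, since $\sigma<\#T$. Hence so are the former when $z$ is large. Now (5) gives $c_{i\beta}(z)=0$ for all $i,\beta$ and all large $z$, a contradiction. ∎

It remains to see that sums of reciprocals cannot concentrate on a small set. The divisibility argument below goes back to Karatsuba [7] (see also [8]).

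**Proposition 3.3.** *Let $1\le s\le R$. The equation*
$$\frac1{m_1}+\dots+\frac1{m_s}=\frac1{m_{s+1}}+\dots+\frac1{m_{2s}}$$
*has at most $(kQ^2)^s$ solutions in any set of $k$ positive integers $\le L$.*

**Proof.** Consider a solution. If a prime power $p^e$ divides one of the $m_i$, it divides at least two of them, by comparison of $p$-adic valuations. For each such $p^e$, partition $\{i:p^e\mid m_i\}$ into blocks of size $2$ or $3$. For $I\subset\{1,\dots,2s\}$ of size $2$ or $3$, let $g_I$ be the product of $p$ over all the $p^e$ for which $I$ is a block. Then $m_i=\prod_{I\ni i}g_I$, so the vector $(g_I)$ determines the solution.

Each $i$ lies in at most $q=2R^2$ sets $I$. Hence the projection $(g_I)_{I\ni i}$ takes at most $k\tau$ values, where $\tau=\max_{m\le L}\tau_q(m)$ and $\tau_q$ is the $q$-fold divisor function. Shearer's inequality ([4]) states that, if every coordinate occurs in at least two of a family of coordinate projections $\pi_i$, then $(\#\mathcal A)^2\le\prod\#\pi_i(\mathcal A)$ for any finite set $\mathcal A$ of vectors. So there are at most $(k\tau)^s$ solutions.

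If $p\ge q^R$ then $\tau_q(p^e)\le q^e\le p^{e/R}$. For the other primes,
$$\tau_q(p^e)p^{-e/R}\le(1-p^{-1/R})^{-q}\le(2R)^q.$$
Therefore $\tau\le(2R)^{q^{R+1}}Q\le Q^2$, since $q^{R+1}\log(2R)\le K/R\le\log Q$. ∎

**Proof of 1.4.** The range $2\log(Q/\rho)\le\log b\le L+1$ is covered by at most $Q^2$ intervals $[X,X+X/Q]$ of the kind considered in Section 2. So it suffices to show that $k=\#S\le Q^4$, and one may assume $k\ge Q$.

Take $s=R$ if $X\ge Q$, and $s=1$ if $X<Q$. In either case $X\le2Q^s$. Apply 2.1 with $r=s+1$, and put $n=h^{2s}=R^{O(R^2)}$.

The hypotheses of 3.1 hold. If $X\ge Q$ this follows from (2). If $X<Q$ then $n=(512R)^8$, and it follows from $X\ge\ell/R\ge K/R$.

Thus 3.2 applies with $T=S$ and $\sigma=3n^7\ell$. By (2),
$$2s\sigma\le k,\qquad\#W\le Q^{1/2}X\le Q^{s+1}/4.$$
At least $k^s/2$ elements of $S^s$ have $u_1+\dots+u_s\in W$. By the Cauchy–Schwarz inequality and 3.3,
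$$k^{2s}/4\le\#W\,(kQ^2)^s.$$
Hence $k^s\le Q^{3s+1}$, and so $k\le Q^4$. ∎

**Remarks 3.4.**

1. The constant $R_0$ is effective. No arithmetic hypothesis is made on $\lambda$ or on the coefficients of $\theta$.

2. A quantity of size $R^{O(R)}$ must be compared with $\ell$ twice: for the number $K$ of digits to be fixed in Section 4, and for the divisor function in 3.3. Both would have to be improved to remove the factor $\log_4N$ from 1.2(a) by this method.

3. All the solutions must share the same $\lambda$. For this reason the argument does not apply to $\binom bm=N$, where the leading coefficient $1/m!$ varies with $m$.

## 4. Digits

In this section $L=\log N$. The integer $R\ge R_0$ satisfies $K=R^{5R}\le\log_2N$, and $Q=L^{1/R}$.

**Proof of 1.2.** Put $\rho=1/(4D)$. Suppose that $b\ge(Q/\rho)^2$ and
$$N=c_0b^m+c_1b^{m-1}+\dots+c_m,\qquad|c_j|\le D,\quad c_0\ne0.$$
Then $m\ge1$, as $N>D$. Put $c_j=0$ for $j>m$, and let
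$$\varphi(t)=1+\sum_{j=1}^K\frac{c_j}{c_0}t^j.$$
On $|t|\le\rho$ one has $|\varphi-1|\le1/3$, so $\theta=\log\varphi$ satisfies the hypotheses of 1.4. Further,
$$N=c_0b^m\big(\varphi(1/b)+\eta\big),\qquad|\eta|\le2Db^{-K-1}.$$
It follows that $c_0>0$, and that (1) holds with $\lambda=\log(N/c_0)$.

There are $D(2D+1)^K$ choices for $c_0,\dots,c_K$. Applying 1.4 to each, and counting the smaller bases trivially, gives
$$B(N,D)\le(4DQ)^2+D(2D+1)^KQ^6\le(2D+1)^{K+1}(\log N)^{6/R}.\tag{6}$$

For (a), take $R=\lfloor\log_3N/(15\log_4N)\rfloor$. Then $K\le(\log_2N)^{1/3}$, and (6) gives
$$\log B(N,D)\le O\big((\log_2N)^{5/6}\big)+(90+o(1))\frac{\log_2N\,\log_4N}{\log_3N}.$$
For (b), fix $R\ge\max(R_0,12/\epsilon)$ and take $\delta=\epsilon/(4K+4)$ in (6). ∎

**Proof of 1.3.** A cyclotomic polynomial, or a nonconstant Gaussian binomial coefficient, is a finite product
$$x^m\prod_{d\ge1}(1-x^{-d})^{e_d},\qquad m\ge1,\quad e_d\in\{-1,0,1\}.$$
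Take $\rho=1/4$, $\lambda=\log N$ and $\theta(t)=\sum_{d\le K}e_d\log(1-t^d)$. Then $|\theta|\le4/9$ on $|t|\le\rho$. If the product equals $N$ at $x=b\ge(4Q)^2$, the omitted factors contribute at most $2b^{-K-1}$ to its logarithm, so (1) holds.

There are $3^K$ choices of $\theta$. Hence there are at most $(4Q)^2+3^KQ^6$ values of $b$, and the choice of $R$ made for 1.2(a) gives the result. ∎
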